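\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Mult}{\mathsf{Mult}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The Code Problem for Traces]{The Code Problem for Traces over Arbitrary Independence Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For which independence graphs can one decide whether a finite set of traces is a code? We show that for every graph, this problem is either in $\NL$ or at least as hard as a single arithmetic problem $\Mult$. The latter is reachability for machines with one register that can add constants and multiply or divide by one rational number.

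For the pentagon and for every longer cycle, the code problem is Turing equivalent to $\Mult$. We do not determine whether $\Mult$ is decidable. It contains the orbit questions for $x\mapsto\lceil 3x/2\rceil$ that arise in Mahler's problem on $Z$-numbers.

This obstacle disappears for classes of trace monoids that are closed under free products and under direct products with $\N$. Here we obtain a complete answer: we determine the largest such class with a decidable code problem, and we show that all its members have a code problem in $\NL$.
\end{abstract}

\maketitle

\section{Introduction}

Whether a finite set of words is a code can be tested efficiently. If some letters are allowed to commute, the answer depends on the graph $\Gamma$ that records which ones do. Chrobak and Rytter~\cite{CR} showed that the code problem is decidable for at most three letters and undecidable if $\Gamma$ is the cycle $C_4$. This raised the question of \emph{which graphs have a decidable code problem}.

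Decidability for transitive forests follows from the work of Aalbersberg and Hoogeboom~\cite{AH} on rational trace languages. Hoogeboom and Muscholl~\cite{HM} showed that neither this result nor that of Chrobak and Rytter is optimal: the problem is decidable for the path on four vertices, and undecidable for a certain graph without an induced $C_4$. Decidability for forests is due to them and to Matiyasevich~\cite{Mat97}. The latter paper announces further cases without proofs, so individual graphs treated below may already appear there. See~\cite{DM} for a survey. To our knowledge, no published result covers all graphs.

\paragraph{Contribution}
We give a dichotomy for all graphs. The code problem is in $\NL$ if $\Gamma$ is chordal and avoids a six-vertex configuration that we call a switch. It is undecidable if $\Gamma$ contains a switch or an induced $C_4$. Every other graph has an induced cycle of length at least five, and these cycles are our main concern.

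We show that such a cycle provides exactly one counter, which is multiplied by a rational number whenever it is carried around the cycle. As a result, the code problems of all cycles of length at least five are equivalent to one problem $\Mult$ about integers. Adding finitely many vertices that create no new induced cycle of length four or more turns each of them into an undecidable problem. This yields the largest decidable class that is closed under the two operations that generate the transitive forests.

Our results fall short of deciding the status of every single graph. In particular, the pentagon remains open, because $\Mult$ does.

The idea of reading the lag between two factorizations as a counter goes back to~\cite{HM,Mat97}. In the upper bound we remove nested counters by passing to Parikh-equivalent automata, as Lohrey and Steinberg~\cite{LS} and Zetzsche~\cite{Z} do for graph groups and graph monoids.

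The results are stated in Section~\ref{results}. Section~\ref{lower} contains the lower bounds, Section~\ref{upper} the decidable cases, and Section~\ref{equiv} the equivalence with $\Mult$.

\section{Preliminaries}

\paragraph{Graphs}
Graphs $\Gamma$ are finite and simple, with vertex set $\Sigma$. We write $N(a)$ for the set of neighbors of $a$ and put $N[a]=N(a)\cup\{a\}$. A vertex $a$ is \emph{universal} if $N[a]=\Sigma$. A graph is \emph{$C_4$-free} if it has no induced cycle of length four, and \emph{chordal} if it has no induced cycle of length at least four. Every non-empty chordal graph has a vertex whose neighbors form a clique~\cite{Dirac}.

We identify letters with unit vectors of $\Z^\Sigma$. For $K\subseteq\Sigma$, the set $\Z^K$ consists of the vectors with support in $K$, and $z|_K$ is obtained from $z$ by setting all entries outside $K$ to zero.

\paragraph{Traces}
The \emph{trace monoid} $\M\Gamma$ is generated by $\Sigma$, subject to $ab=ba$ for adjacent $a,b$. We use the following standard facts~\cite{Book}. Two words represent the same trace if and only if they contain each letter equally often and have the same projection to each pair of non-adjacent letters. In that case we identify the $i$-th occurrence of a letter in one word with its $i$-th occurrence in the other. Two occurrences that are ordered differently in the two words carry adjacent letters.

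The monoid $\M\Gamma$ embeds in the group with the same presentation, and we compute in this group. If the support of $z\in\Z^\Sigma$ is a clique, then $[z]$ denotes the group element $\prod_a a^{z(a)}$.

Adding a universal vertex to $\Gamma$ corresponds to a direct product with $\N$, and disjoint union corresponds to the free product. Let $\Gamma^{(k)}$ be obtained from $\Gamma$ by adding $k$ universal vertices and then one isolated vertex. Thus $\M\Gamma^{(k)}\cong(\M\Gamma\times\N^k)*\N$.

\paragraph{The code problem}
A set $X\subseteq\M\Gamma$ is a \emph{code} if distinct sequences of elements of $X$ have distinct products. For fixed $\Gamma$, the problem $\Code(\Gamma)$ asks whether a finite set $X$, given by a list of words, is a code. If $\Delta$ is an induced subgraph of $\Gamma$, then $\Code(\Delta)$ is a special case of $\Code(\Gamma)$. Reductions are Turing reductions.

\paragraph{Multiplier machines}
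A \emph{machine with multipliers $\lambda_1,\dots,\lambda_r\in\Q_{>0}$ and $k$ blind counters} has finitely many states, one register ranging over $\N$, and $k$ counters ranging over $\Z$. It is nondeterministic, and each transition does one of the following:
\begin{itemize}
\item add an integer constant to the register;
\item multiply the register by some $\lambda_i$ or $\lambda_i^{-1}$;
\item test that the register is zero;
\item add a constant vector to the blind counters.
\end{itemize}
A transition is blocked if the register would leave $\N$. The machine \emph{accepts} if it can get from its initial to its final state, with all values zero at both ends. By $\Mult$ we denote the acceptance problem for $r=1$ and $k=0$, where the multiplier is part of the input.

With the multipliers $2$ and $3$, acceptance is undecidable~\cite{Minsky}. One stores two counters as $2^i3^j$ and tests a residue by subtracting it, dividing, multiplying and adding it again. This simulation remains correct if the register ranges over $\Z$.

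\section{Results}\label{results}

\paragraph{Switches}
A \emph{diamond} consists of two adjacent vertices $a_1,a_2$, its \emph{spine}, and two distinct non-adjacent common neighbors $c_1,c_2$, its \emph{tips}. The spine vertex $a_i$ is \emph{open} if it has a neighbor outside $N[a_{3-i}]$. A tip is \emph{open} if it has a neighbor outside $N[a_1]\cup N[a_2]$. A \emph{switch} is a diamond in which at least two of the four vertices are open. Intuitively, the spine stores two counters, and each open vertex provides one zero test.

\begin{thm}\label{dichotomy}
Let $\Gamma$ be a graph.
\begin{enumerate}[1.]
\item If $\Gamma$ is chordal and has no switch, then $\Code(\Gamma)$ is in $\NL$. Moreover, if $X$ is not a code, then some trace of polynomial length has two factorizations over $X$.
\item If $\Gamma$ has an induced $C_4$ or a switch, then $\Code(\Gamma)$ is undecidable.
\item If $\Gamma$ has an induced cycle of length at least five, then $\Mult$ reduces to $\Code(\Gamma)$.
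\end{enumerate}
\end{thm}

Every graph falls under at least one of the three cases. The first includes all forests and all transitive forests. Its bound is optimal unless $\Gamma$ is complete, since the problem is $\NL$-hard for free monoids~\cite{Rytter}.

\paragraph{Cycles}
The lower bound in the third case cannot be improved.

\begin{thm}\label{trianglefree}
Let $\Gamma$ be triangle-free and not a forest. If $\Gamma$ contains $C_4$, or if some connected component contains two different cycles, then $\Code(\Gamma)$ is undecidable. Otherwise, $\Code(\Gamma)$ is Turing equivalent to $\Mult$. In particular, $\Code(C_n)$ is Turing equivalent to $\Mult$ for every $n\ge5$.
\end{thm}

The next statement indicates what an algorithm for the pentagon would have to achieve.

\begin{prop}\label{orbits}
The following problem reduces to $\Mult$. Given coprime $p>q\ge2$, a number $x_0\in\N$ and a residue class, does the orbit of $x_0$ under $x\mapsto\lceil px/q\rceil$ meet that class?
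\end{prop}

We know of no algorithm for this problem, even for $p/q=3/2$ and the class $3 \bmod 4$. That case comes from Mahler's problem~\cite{Mahler}: if all fractional parts of $\xi(3/2)^n$ are below $1/2$, then the orbit of $\lfloor\xi\rfloor$ avoids this class. Andrieu, Eliahou and Vivion~\cite{AEV} conjecture that all orbits of positive integers are equidistributed modulo powers of $q$, and they show that this would imply Mahler's conjecture.

\paragraph{Closed classes}
The transitive forests are generated from a single vertex by disjoint unions and by adding universal vertices. For classes that are closed under these operations, no case remains open.

\begin{thm}\label{closed}
There is a constant $k_0$ such that the following are equivalent for every graph $\Gamma$:
\begin{enumerate}[1.]
\item $\Gamma$ is chordal and has no switch.
\item The code problem for $(\M\Gamma\times\N^k)*\N$ is in $\NL$ for every $k$.
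\item The code problem for $(\M\Gamma\times\N^{k_0})*\N$ is decidable.
\end{enumerate}
The chordal graphs without a switch form the largest class that is closed under disjoint unions and adding universal vertices and whose members all have a decidable code problem.
\end{thm}

\section{Undecidability}\label{lower}

In this section, $\Gamma$ is $C_4$-free. We first show that one may assume an unlimited supply of marker letters. We then use them to encode an auxiliary type of machine.

The \emph{ports} of $\Gamma$ form the smallest family of sets such that
\begin{itemize}
\item $N(c)\cap N(c')$ is a port for all distinct non-adjacent $c,c'$, and
\item if $K$ is a port and $w\notin K$, then $K\cap N(w)$ is a port.
\end{itemize}
Since $\Gamma$ is $C_4$-free, every port is a clique, and it lies in at least two maximal cliques. If $\Gamma$ is non-empty and has no universal vertex, then $\emptyset$ is a port. Indeed, an element $a$ of a port can be removed by choosing $w\notin N[a]$.

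\begin{lem}\label{tags}
Let $\Gamma'$ be obtained from $\Gamma$ by adding finitely many pairwise non-adjacent vertices whose neighborhoods are ports. Then one can compute an embedding of $\M\Gamma'$ into $\M\Gamma$.
\end{lem}
\begin{proof}
First let $c,c'$ be distinct non-adjacent vertices of any graph, and add one vertex $\tau$ with neighborhood $N(c)\cap N(c')$. Let $h$ map $c\mapsto cc$, $c'\mapsto c'c'$, $\tau\mapsto cc'$ and fix the other letters. This is a morphism. We recover a trace $w$ from $h(w)$.

The projection of $h(w)$ to $\{c,c'\}$ determines the projection $\bar w$ of $w$ to $\{c,c',\tau\}$. Projections that involve none of these three letters are unchanged. Now let $b\in\{c,c',\tau\}$, and let $u\notin\{c,c',\tau\}$ be non-adjacent to $b$. Then $u$ is non-adjacent to some letter $d$ of $h(b)$. For each occurrence of $u$, the trace $h(w)$ tells us how many $d$'s precede it. Prefixes of $\bar w$ whose images contain equally many $d$'s contain equally many $b$'s. So the projection of $w$ to $\{u,b\}$ is determined, and $h$ is injective.

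Now iterate. The neighborhood of each new vertex is a clique of $\Gamma$, so the sets $N(c)\cap N(c')$ for non-adjacent $c,c'\in\Sigma$ do not change. Applying the step to a new vertex with neighborhood $K$ and to $w\in\Sigma\setminus K$ produces a vertex with neighborhood $K\cap N(w)$. Finally, delete the auxiliary vertices.
\end{proof}

\paragraph{Relay machines}
A \emph{relay machine} over $\Gamma$ consists of the following data.
\begin{enumerate}[(i)]
\item For each maximal clique $C$, a vector $t_C\in\N^C$ that is zero or whose support lies in no other maximal clique.
\item States $1,\dots,n$, among them $q_0$ and $q_f$, and a maximal clique $C_q$ for each state $q$.
\item Finitely many \emph{rules} $(q,K,\delta,q')$, where $K\subseteq C_q\cap C_{q'}$ is a port and $\delta\in\Z^K$.
\item A set of \emph{one-way} states, not containing $q_0$ or $q_f$. Each of them has exactly one incoming and one outgoing rule, and the other ends of these rules are not one-way.
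\end{enumerate}
A configuration is a pair $(q,z)$ with $z\in\Z^{C_q}$. From it, the machine can \emph{slide} to $(q,z-t_{C_q})$ and, unless $q$ is one-way, to $(q,z+t_{C_q})$. If $z\in\Z^K$, it can apply a rule $(q,K,\delta,q')$ and move to $(q',z+\delta)$. It accepts if $(q_f,0)$ is reachable from $(q_0,0)$.

\begin{prop}\label{relay}
If $\Gamma$ is $C_4$-free and has no universal vertex, then acceptance for relay machines over $\Gamma$ reduces to $\Code(\Gamma)$.
\end{prop}
\begin{proof}
Add a dummy state $0$, the \emph{start rule} $(0,\emptyset,0,q_0)$ and the \emph{end rule} $(q_f,\emptyset,0,0)$. By Lemma~\ref{tags}, we may use for each rule $\rho=(q,K,\delta,q')$ a new letter $\tau_\rho$ with neighborhood $K$, called a \emph{tag}.

Put $m=2n+1$, $r_0=0$, and $r_q=q\sum_{a\in C_q}a$ for $q\ge1$. Write $\delta=\delta^+-\delta^-$ with $\delta^\pm\in\N^K$. Let $X$ consist of the \emph{sliders} $[mt_C]$ with $t_C\ne0$ and, for each rule, the two traces
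\[ x_\rho=[r_q+m\delta^-]\,\tau_\rho,\qquad y_\rho=\tau_\rho\,[r_{q'}+m\delta^+]. \]
These traces are pairwise distinct. For $z\in\Z^K$ we have
\begin{equation}\label{step}
x_\rho^{-1}\,[r_q+mz]\,y_\rho=[r_{q'}+m(z+\delta)].
\end{equation}
For each one-way state, with incoming rule $\rho$ and outgoing rule $\rho'$, replace $y_\rho$ and $y_{\rho'}$ by their product $y_\rho y_{\rho'}$. Call the resulting set $X'$. We claim that the machine accepts if and only if $X'$ is not a code.

Given an accepting run, extend it by the start and end rules and build two products $U$ and $V$. A rule $\rho$ appends $x_\rho$ to $U$ and $y_\rho$ to $V$. Subtracting $t_C$ appends the slider to $U$, and adding $t_C$ appends it to $V$. By~\eqref{step}, we have $U^{-1}V=[r_q+mz]$ in configuration $(q,z)$. Hence $U=V$ in the end. Both are products over $X'$, and their first factors differ.

For the converse, we need two observations.
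\begin{enumerate}[(a)]
\item \emph{If $S,S'$ are products of sliders and $S^{-1}S'\in[\Z^K]$ for a port $K$, then they are the same sequence of sliders.} We have $Ss=S's'$ with $s,s'\in K^*$. Cancel common initial sliders. If both products remain non-empty, they start with the sliders of different cliques $C,C'$. The union of the two supports is not a clique, so there are non-adjacent $a\in\supp t_C$ and $b\in\supp t_{C'}$. The projections to $\{a,b\}$ then start with different letters, which is impossible. If exactly one product is non-empty, then $\supp t_C\subseteq K$ for some $t_C\neq0$. This contradicts (i), because $K$ lies in two maximal cliques.
\item \emph{If two words for the same trace have prefixes $A$ and $B$ that end just before the same occurrence of $\tau_\rho$, then $A^{-1}B\in[\Z^K]$, where $K$ is the port of $\rho$.} The occurrences that belong to only one of $A,B$ commute with $\tau_\rho$, so their letters lie in $K$. The common occurrences form a prefix of both traces.
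\end{enumerate}

Suppose $X'$ is not a code. Write two factorizations of one trace as sequences over $X$ and cancel their longest common prefix. We obtain sequences $U,V$ with equal products and different first factors. Tags do not commute, so they occur in the same order in both. By (a), there is at least one tag. Below, \emph{counts} are the numbers of occurrences of the letters of $\Sigma$ modulo $m$. Sliders have zero counts.

Consider the first tag, with rule $\rho=(q,K,\delta,q')$. Suppose $U$ and $V$ use the same factor for it. Since $[r_q+m\delta^-]$ commutes with $[\Z^K]$, observations (b) and (a) show that the sliders before it agree as well. This contradicts the choice of $U,V$. So we may assume that $U$ uses $x_\rho$ and $V$ uses $y_\rho$. By (b), $r_q$ vanishes modulo $m$ outside $K$. A port contains no maximal clique, so $q=0$ and $\rho$ is the start rule. By (b) and (a), no sliders precede it.

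Now suppose inductively that the prefixes of $U$ and $V$ up to corresponding tagged factors have quotient $[r_q+mz]$, where $(q,z)$ is reachable, and that $V$ has just used the $y$-factor of a rule entering $q$. The counts of $r_q$ are not all zero, so there is a next tag. Let its rule be $\rho=(p,K,\delta,p')$, and let $S$ and $S'$ be the products of sliders before it in $U$ and $V$.

By (b), $r_q+\varepsilon r_p$ vanishes modulo $m$ outside $K$. Here $\varepsilon=-1$ if $U,V$ use $x_\rho,y_\rho$, $\varepsilon=1$ if they use $y_\rho,x_\rho$, and $\varepsilon=0$ otherwise. At a letter of $C_q\setminus K$, this vector has the value $q$ or $q+\varepsilon p$. As $m=2n+1$, we get $\varepsilon=-1$ and $p=q$. Using (b) and the counts once more, we find $z'\in\Z^K$ with
\begin{equation}\label{slide}
[r_q+mz]\,S'=S\,[r_q+mz'].
\end{equation}

Suppose a letter $b\notin C_q$ occurs in $S$ or $S'$. Then it occurs in both. Pick $a\in C_q$ non-adjacent to $b$, and project~\eqref{slide} to the free group on $a,b$. The exponent of $a$ before the first $b$ is congruent to $q$ on the left and to $0$ on the right, a contradiction. By (i), all sliders in $S$ and $S'$ therefore belong to $C_q$. If $q$ is one-way, then $S'$ is empty by the definition of $X'$.

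Thus the machine can slide from $z$ to $z'$ and apply $\rho$, and~\eqref{step} continues the induction. The sequences are finite, so at some point $\rho$ is the end rule. Then $q=q_f$ and $z'=0$.
\end{proof}

When constructing relay machines, we use the following remark. If some letter of $\supp t_{C_q}$ lies in neither of the ports by which a run enters and leaves $q$, then the run leaves $q$ with the vector with which it entered.

\begin{proof}[Proof of Theorem~\ref{dichotomy}, part 2]
By~\cite{CR}, we may assume that $\Gamma$ is $C_4$-free and has a switch. Name its vertices so that two open vertices $(d_1,d_2)$ are $(a_1,a_2)$, $(a_1,c_2)$ or $(c_1,c_2)$. Let $e_i$ be a neighbor witnessing that $d_i$ is open. In all cases, $e_i\notin N[a_{3-i}]$.

In the second case, we may assume that $e_1$ is not adjacent to $c_2$. Otherwise, the diamond with spine $a_1,c_2$ and tips $a_2,e_1$ belongs to the first case, with witnesses $c_1$ and $e_2$.

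Restrict $\Gamma$ to the diamond and $e_1,e_2$. This graph has no universal vertex, and $D_i=\{a_1,a_2,c_i\}$ is a maximal clique for $i=1,2$. No $e_i$ is adjacent to both tips, since it would form an induced $C_4$ with them and $a_{3-i}$. Hence $K_0=\{a_1,a_2\}$ is a port.

The port $K_i=N(e_i)\cap N(a_{3-i})$ contains $d_i$ and not $a_{3-i}$. It does not contain $e_{3-i}$ either, since otherwise $e_i,d_i,a_{3-i},e_{3-i}$ would induce a $C_4$. If $d_i=c_i$, then $K_i=\{c_i\}$, and we put $t_{D_i}=a_i+c_i$. The only common neighbor of $a_i$ and $c_i$ is $a_{3-i}$, so (i) holds. All other $t_C$ are zero. If $d_i=a_i$, then $K_i\subseteq D_j$ for some $j$ with $t_{D_j}=0$.

Rules with port $K_0$ add arbitrary constants to the counters $z(a_1)$ and $z(a_2)$. To test $z(a_{3-i})=0$, pass through two fresh states by rules with the ports $K_0,K_i,K_0$ and $\delta=0$.
\begin{itemize}
\item If $d_i=a_i$, both states carry the clique $D_j$, and the claim is immediate.
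\item If $d_i=c_i$, both carry $D_i$. In the first state the machine must slide into $\Z^{\{c_i\}}$, which is possible exactly if $z(a_{3-i})=0$. In the second it must slide back to $z$.
\end{itemize}
So we have two integer counters with zero tests. They multiply the first counter by $p/q$ as follows: add $(-q,p)$ repeatedly, test the first counter, add $(1,-1)$ repeatedly, and test the second. We can therefore simulate Minsky's machines with multipliers $2$ and $3$, and Proposition~\ref{relay} applies.
\end{proof}

\begin{prop}\label{cycles}
Let $\Delta$ be connected, of girth at least five and minimum degree at least two, with at least $r$ edges outside a spanning tree. Then acceptance for machines with $r$ multipliers and $k$ blind counters reduces to $\Code(\Delta^{(k)})$. For $k=0$, it reduces to $\Code(\Delta)$.
\end{prop}
\begin{proof}
Let $\Gamma=\Delta$ if $k=0$ and $\Gamma=\Delta^{(k)}$ otherwise. Let $A$ be the set of the $k$ vertices joined to all of $\Delta$. The graph $\Gamma$ is $C_4$-free and has no universal vertex. For every vertex $v$ of $\Delta$, the set $A\cup\{v\}$ is the common neighborhood of two neighbors of $v$ in $\Delta$, and hence a port. Intersecting it with $N(w)$ for a vertex $w\notin N[v]$ of $\Delta$ shows that $A$ is a port.

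Every edge $\{v,w\}$ of $\Delta$ gives a maximal clique $A\cup\{v,w\}$. Choose $r$ edges outside the spanning tree. On the $i$-th of them put $t=q_iv+p_iw$, where $\lambda_i=p_i/q_i$ is in lowest terms. On all other edges put $t=v+w$.

To \emph{cross} an edge from $v$ to $w$, enter a fresh state with its clique by the port $A\cup\{v\}$ and leave by the port $A\cup\{w\}$. This leaves the entries in $A$ unchanged. On a tree edge, it turns $jv$ into $-jw$. On the $i$-th chosen edge, it turns $q_ijv$ into $-p_ijw$, and no other value can cross. Between crossings, the machine rests in states that it enters and leaves by ports contained in $A\cup\{v\}$.

Fix a root $v_0$. We represent the register value $j$ by $z(v_0)=\pm j$ and keep the sign in the state. The blind counters are the entries in $A$.
\begin{itemize}
\item A closed walk from $v_0$ that uses tree edges and the $i$-th chosen edge once multiplies $z(v_0)$ by $\pm\lambda_i$. The sign depends only on the walk. The reverse walk divides.
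\item Additions are rules with port $A\cup\{v_0\}$.
\item The zero test is a rule with port $A$.
\item To check that the register is non-negative after an addition, cross a tree edge at $v_0$ and return. Making the first crossing state one-way tests $z(v_0)\ge0$. Making the second one-way tests $z(v_0)\le0$.
\end{itemize}
Proposition~\ref{relay} completes the proof.
\end{proof}

With $\Delta=C_n$, $r=1$ and $k=0$, this proves part 3 of Theorem~\ref{dichotomy}. For Theorem~\ref{closed} we need one more lemma. The congruence in its proof is a standard device, used for instance by Pheidas~\cite{Pheidas}.

\begin{lem}\label{hilbert}
There is a constant $k_0$ such that acceptance is undecidable for machines with multiplier $2$ and $k_0$ blind counters.
\end{lem}
\begin{proof}
By Matiyasevich's theorem~\cite{Mat93}, there is a fixed system over $\N$ with one parameter whose solvability is undecidable. We may assume that it consists of linear equations and equations $z=y(y+2)$.

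Put $u=y+2$. We claim that $z=uy$ if and only if there are $w,j\in\N$ with
\[ (2^u-1)w=2^z-1,\qquad w=y+(2^u-1)j,\qquad z<u(2^u-1). \]
The first equation says that $z=ub$ and $w=\sum_{i<b}2^{ui}$ for some $b\in\N$. Then $w\ge b$ and $w\equiv b\pmod{2^u-1}$. The inequality says that $b<2^u-1$. Since also $y<2^u-1$, the second equation is solvable exactly if $b=y$.

After introducing further variables, we thus have a fixed number $k_0$ of linear equations, in which some variables are grouped into disjoint triples of the form $(x,s,x2^s)$. Use one blind counter for each equation, and initialize it with the constant term. An ungrouped variable is guessed by a loop that adds its coefficients to the counters. For a triple, increment the register $x$ times, double it $s$ times, decrement it repeatedly, and test it for zero. Each of these three loops adds the coefficients of the corresponding variable. The machine accepts if and only if the system is solvable.
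\end{proof}

\section{Decidability}\label{upper}

We now fix a $C_4$-free graph $\Gamma$ and a finite set $X$ of words. We may assume that they represent distinct non-empty traces, which can be checked in logarithmic space. Two words over a common clique commute, and then $X$ is not a code. So we assume that for each maximal clique $C$, at most one word of $X$ lies in $C^*$. Let $t_C$ be its vector of letter counts, or zero if there is no such word. ``Polynomial'' always refers to the size of $X$.

Consider reading two words $u,v$ with one head each, in some interleaving, while maintaining a vector $z$ that starts at $0$. A letter of $u$ is subtracted from $z$, and a letter of $v$ is added. Reading $a$ is \emph{legal} if $\supp z\cup\{a\}$ is a clique.

\begin{lem}\label{legal}
The words $u$ and $v$ represent the same trace if and only if they can be read by legal steps, ending with $z=0$.
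\end{lem}
\begin{proof}
After legal steps that read the prefixes $u'$ and $v'$, we have $u'^{-1}v'=[z]$. This proves the ``if'' direction.

For the converse, we show that a legal step exists as long as letters remain. Let $S$ be the set of occurrences read only in $u$, and $T$ the set of those read only in $v$. Their letters form $\supp z$, which is a clique. If $u$ is exhausted, then the next occurrence in $v$ belongs to $S$ and is legal. The same holds with $u$ and $v$ exchanged.

Otherwise, let $a$ and $b$ be the next occurrences in $u$ and $v$, and suppose both are illegal. Then $a\notin T$ and $b\notin S$. The occurrence $a$ precedes those of $T$ in $u$ and follows them in $v$, so it commutes with them. Hence there is $a'\in S$ whose letter is different from and non-adjacent to that of $a$. Likewise, there is such a $b'\in T$ for $b$.

If $a$ and $b$ are the same occurrence, then $a'$ precedes it in $u$ and follows it in $v$, which is impossible. If not, then $a,a'$ precede $b,b'$ in $u$ and follow them in $v$. Their letters then induce a $C_4$.
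\end{proof}

Let $\cS$ consist of $\emptyset$ and all intersections of two distinct maximal cliques. A \emph{transfer system} is a finite automaton with a vector $z$. Each state has a \emph{type} $K\in\cS$, and $z\in\Z^K$ holds in that state. Initial and final states have type $\emptyset$. A transition from type $K$ to type $K'$ is of one of three kinds.
\begin{itemize}
\item An \emph{addition}, where $K=K'$, adds a constant in $\Z^K$.
\item A \emph{test} requires $z\in\Z^{K\cap K'}$ and leaves $z$ unchanged.
\item A \emph{transfer} uses $t=t_C$ for a maximal clique $C\supseteq K\cup K'$, where $\supp t$ is contained in $K\cup K'$ but in neither $K$ nor $K'$. It specifies a set $D\in\{\N,-\N\}$ and performs
\[ z_0-k\,t|_{K\setminus K'}\ \longmapsto\ z_0+k\,t|_{K'}\qquad(z_0\in\Z^{K\cap K'},\ k\in D). \]
\end{itemize}

\begin{lem}\label{normalform}
One can construct a transfer system of polynomial size, with constants written in unary, that has an accepting run if and only if $X$ is not a code. A run of polynomial length in which all $|k|$ are polynomially bounded yields a trace of polynomial length with two factorizations.
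\end{lem}
\begin{proof}
By cancellativity, $X$ is not a code if and only if $xX^*\cap yX^*\ne\emptyset$ for some distinct $x,y\in X$. Let the \emph{position} of a head be the unread suffix of its current word of $X$. By Lemma~\ref{legal}, we ask for a legal reading from the positions $(x,y)$ to $(\varepsilon,\varepsilon)$ that ends with $z=0$.

For each step, choose a maximal clique that contains $\supp z\cup\{a\}$. Group consecutive steps with the same clique. A group with clique $C$ leads from some $z\in\Z^K$ to some $z'\in\Z^{K'}$, where $K,K'\in\cS$ are subsets of $C$. Conversely, if $z\in\Z^C$, then reading letters of $C$ is legal in any interleaving.

Within a group, a head either stays inside one word of $X$, or it reads a suffix of a word, some copies of the word in $X\cap C^*$, and a prefix of a word. For given positions at both ends, the possible differences $z'-z$ therefore form a union of polynomially many sets $c+Dt_C$. Here $c$ is polynomially bounded and $D\in\{\{0\},\N,-\N\}$. The difference $c+kt_C$ can be realized with at most $|k|+4$ complete or partial words. It remains to express the move $z'=z+c+kt$, $k\in D$, where $t=t_C$.

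A move $z'=z+c$ is possible only if $\supp c\subseteq K\cup K'$. It then consists of adding $c|_{K\setminus K'}$, a test, and adding $c|_{K'}$. This covers $t=0$ and $D=\{0\}$. Otherwise there are three cases.
\begin{itemize}
\item If $\supp t\not\subseteq K\cup K'$, then an entry outside $K\cup K'$ determines $k$. It is polynomially bounded, and we absorb $kt$ into $c$.
\item If $\supp t$ lies in $K$ or in $K'$, we add $kt$ by a loop before or after the move $z'=z+c$.
\item In the remaining case, $\supp c\subseteq K\cup K'$ is again necessary. We add $c|_{K\setminus K'}$, perform a transfer, and add $c|_{K'}$.\qedhere
\end{itemize}
\end{proof}

For the rest of this section, let $\Gamma$ be chordal and without a switch. We show that after a change of coordinates, transfers do not alter the counters at all.

Write $a\preceq b$ if $N[a]\supseteq N[b]$. Let $H$ be the graph on $\cS$ in which $K$ and $K'$ are adjacent if some maximal clique $C$ satisfies the conditions for a transfer between them. We say that this edge \emph{belongs to} $C$.

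\begin{lem}\label{structure}
\leavevmode
\begin{enumerate}[1.]
\item Every $K\in\cS$ is downward closed and totally preordered by $\preceq$.
\item If $\{K,K'\}$ is an edge of $H$, then $K\setminus K'$ is the last equivalence class of $K$.
\item At most one edge of $H$ belongs to each maximal clique.
\item If the last class of $K$ has two or more elements, then $K$ lies on at most one edge of $H$.
\item $H$ is a forest.
\end{enumerate}
\end{lem}
\begin{proof}
1. Every maximal clique is downward closed, and hence so is $K=C\cap C'$. There are non-adjacent $c\in C\setminus C'$ and $c'\in C'\setminus C$. Any two vertices of $K$ form the spine of a diamond with tips $c,c'$. They are not both open, so they are comparable.

Consequently, two incomparable vertices lie in at most one maximal clique. Moreover, if $\{K,K'\}$ is an edge, then every $a\in K\setminus K'$ is incomparable with every $d\in K'\setminus K$, by downward closure.

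2. Let $a\preceq b$ be distinct elements of $K\setminus K'$, and let $d\in K'\setminus K$. Choose $c\in N[b]\setminus N[d]$. Then $c$ and $d$ are the tips of a diamond with spine $a,b$. The tip $d$ is open, because it has a neighbor outside $N[a]\supseteq N[b]$. So $a$ is not open, which means $N[a]=N[b]$. Thus $K\setminus K'$ lies in one class. It is non-empty and upward closed in $K$, so it is the last class.

3. Let $\{K,K'\}$ and $\{L,L'\}$ belong to $C$. Choose $a\in K\setminus K'$ and $d\in K'\setminus K$ in $\supp t_C$. They are incomparable and lie in $L\cup L'$, so we may assume $a\in L\setminus L'$ and $d\in L'\setminus L$. By parts 1 and 2, $K$ and $L$ both equal $\{b\mid b\preceq a\}$. Likewise $K'=L'$.

4. Let $a,b$ be distinct elements of the last class, and let $\{K,K'\}$ and $\{K,K''\}$ be edges. Choose $d'\in K'\setminus K$ and $d''\in K''\setminus K$. Each of them has a neighbor outside $N[a]=N[b]$. If they were distinct and non-adjacent, we would have a switch. So $\{a,d',d''\}$ lies in a maximal clique. This is the only maximal clique containing $a,d'$, and the only one containing $a,d''$. Both edges belong to it, and they coincide by part 3.

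5. Given a cycle $K_1,\dots,K_r$ of $H$, choose $a_i$ in the last class of $K_i$. These vertices are distinct, and cyclically consecutive ones are adjacent and incomparable. They induce a chordal graph, so some $\{a_{i-1},a_i,a_{i+1}\}$ is a clique. As in part 4, the two edges at $K_i$ belong to the same maximal clique. This contradicts part 3.
\end{proof}

A \emph{stem} is a downward closed subset of a member of $\cS$. The \emph{parent} of a non-empty stem is obtained by removing its last class. This makes the stems a tree with root $\emptyset$, in which $K\cap K'$ is the last common ancestor of $K$ and $K'$. By Lemma~\ref{structure}, the ends of an edge of $H$ have the same parent. Let $d=|\Sigma|$, and regard $\Q^j$ as the subspace of $\Q^d$ spanned by the first $j$ unit vectors.

\begin{lem}\label{coordinates}
There are linear isomorphisms $\varphi_K\colon\Q^K\to\Q^{|K|}$, one for each stem $K$, with polynomially bounded integer entries and the following properties.
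\begin{enumerate}[1.]
\item Each $\varphi_K$ extends the map of the parent of $K$.
\item Let $\{K,K'\}$ be an edge of $H$ belonging to $C$, and put $t=t_C$ and $P=K\cap K'$. Then
\[ \varphi_K(t|_{K\setminus P})+\varphi_P(t|_P)+\varphi_{K'}(t|_{K'\setminus P})=0, \]
and the first and last summands lie in $\Q^{|P|+1}\setminus\Q^{|P|}$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose $\varphi_P$ is defined. We treat the children of $P$, one tree of $H$ at a time. For a child on no edge, extend $\varphi_P$ by unit vectors.

Otherwise, start at some vertex $K$ of the tree and choose an edge at $K$, with vector $t$. Map $t|_{K\setminus P}$ to the unit vector number $|P|+1$. Then traverse the tree. When an edge leads to a new vertex $K'$, the displayed equation prescribes the image of $t|_{K'\setminus P}$, and this image lies in $\Q^{|P|+1}\setminus\Q^{|P|}$. In both situations, complete the map to an isomorphism by sending suitable letters to the remaining unit vectors.

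If a vertex lies on further edges, then its last class is a singleton by Lemma~\ref{structure}. The membership condition for those edges then holds automatically.

The number of arithmetic operations used depends only on $\Gamma$. So numerators and denominators are polynomially bounded, and we multiply all maps by a common denominator.
\end{proof}

In a state of type $K$, we now store $y=\varphi_K(z)\in\Z^d$ in place of $z$. An addition adds a constant to $y$. A test checks that $y_i=0$ for all $i>|K\cap K'|$, and it leaves $y$ unchanged.

For a transfer, put $j=|K\cap K'|+1$, and let $\theta\ne0$ be the $j$-th entry of $\varphi_K(t|_{K\setminus K'})$. The transfer is applicable if and only if
\[ y_i=0\ \text{ for all } i>j\qquad\text{and}\qquad y_j\in-\theta D. \]
In that case $k=-y_j/\theta$, and by Lemma~\ref{coordinates} the transfer leaves $y$ unchanged. The number of values $\theta$ is bounded in terms of $\Gamma$, so they have a polynomially bounded common multiple $m>0$.

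We have thus obtained a \emph{nested automaton} of polynomial size. It has $d$ integer counters, unit updates, and tests of levels $0,\dots,d$. A test of level $j$ checks that $y_i=0$ for all $i>j$ and, if $j>0$, checks a condition on the sign of $y_j$ and its residue modulo $m$. Runs start with $y=0$, and accepting runs end with a test of level $0$. The size includes $m$ in unary. We use the following result.

\begin{thm}[Atig et al.~\cite{Atig}]\label{parikh}
Over a fixed alphabet, every one-counter automaton with zero tests has a Parikh-equivalent finite automaton of polynomial size.
\end{thm}

\begin{lem}\label{short}
For fixed $d$, a nested automaton with an accepting run has one whose length is polynomial in the size of the automaton.
\end{lem}
\begin{proof}
Let transitions output letters from a fixed alphabet. We show by induction on $d$ that the output language has a Parikh-equivalent finite automaton of polynomial size. The lemma follows by letting each transition output one letter. The case $d=0$ is trivial.

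Let $d>0$. Every test of level less than $d$ requires $y_d=0$. For two states $p,p'$, consider the paths from $p$ to $p'$ that contain no such test and lead from $y_d=0$ to $y_d=0$. Record their outputs and, using $2(d-1)$ new letters, their updates of $y_1,\dots,y_{d-1}$. The resulting language is accepted by a one-counter automaton of polynomial size. It stores $|y_d|$ in its counter, and the sign and residue of $y_d$ in its state.

Replace each of these automata according to Theorem~\ref{parikh}, read the new letters as updates again, and connect the pieces by the tests of level less than $d$. Between two such tests, only the sum of the updates of $y_1,\dots,y_{d-1}$ matters. So we obtain a nested automaton with $d-1$ counters, of polynomial size and with the same Parikh image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}, part 1]
If $X$ is not a code, then Lemma~\ref{short} gives a run of polynomial length. In it, $y$ and hence all $|k|$ are polynomially bounded. By Lemma~\ref{normalform}, some trace of polynomial length has two factorizations. A legal reading as in Lemma~\ref{legal} can then be guessed in logarithmic space, by storing two positions, the vector $z$ and a step counter. Finally, $\NL$ is closed under complement.
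\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Chordal graphs without a switch are closed under disjoint unions. They are also closed under adding a universal vertex. Indeed, such a vertex lies on no induced cycle of length at least four, is not a tip, and witnesses no open vertex. If it lies on the spine of a diamond, then the other three vertices are not open. Hence condition 1 implies condition 2 by Theorem~\ref{dichotomy}, and 2 clearly implies 3.

Suppose condition 1 fails. If $\Gamma$ has a switch or an induced $C_4$, then already $\Code(\Gamma)$ is undecidable. Otherwise $\Gamma$ has an induced $C_n$ with $n\ge5$. Then $C_n^{(k_0)}$ is an induced subgraph of $\Gamma^{(k_0)}$, and its code problem is undecidable by Proposition~\ref{cycles} and Lemma~\ref{hilbert}.

For the last statement, note that a closed class containing a non-empty graph $\Gamma$ contains a graph with $\Gamma^{(k_0)}$ as an induced subgraph.
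\end{proof}

\section{Machines with one multiplier}\label{equiv}

A \emph{progression machine} has finitely many states and one register over $\Z$. Its transitions have the form $a+bj\mapsto a'+b'j$, where $a,b,a',b'$ are integer constants and $j$ ranges over $\N$. It has \emph{slope} $\lambda\in\Q_{>0}$ if every transition satisfies $b=b'=0$ or $|b'/b|\in\{1,\lambda,\lambda^{-1}\}$.

\begin{lem}\label{progression}
Reachability between two configurations with register value zero, in a progression machine with a given slope, reduces to $\Mult$.
\end{lem}
\begin{proof}
By splitting off finitely many values of $j$ as transitions with $b=b'=0$, we make both sides of every transition have constant sign. Keeping the sign in the state, we may thus assume that all constants are non-negative.

Let $\lambda=p/q$ in lowest terms, and let $m>0$ be a common multiple of all non-zero $b$ and $b'$. After splitting transitions according to the residue of $j$, every pair $(b,b')$ is one of
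\[ (0,0),\qquad (m,m),\qquad (mq,mp),\qquad (mp,mq). \]
Store a value $y$ as $\lfloor y/m\rfloor$ in the register and $y\bmod m$ in the state. To simulate a transition, check that the stored residue is $a\bmod m$ and subtract $\lfloor a/m\rfloor$. In the four cases, then test for zero, do nothing, multiply by $\lambda$, or multiply by $\lambda^{-1}$. Finally, add $\lfloor a'/m\rfloor$ and store the residue $a'\bmod m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{orbits}]
Load $x_0$ and iterate the transitions $i+qj\mapsto\lceil pi/q\rceil+pj$ for $0\le i<q$. For the class $r\bmod m$ with $0\le r<m$, allow a move $r+mj\mapsto r+mj$ to a final state with the loop $1+j\mapsto j$. Now apply Lemma~\ref{progression}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trianglefree}]
A $C_4$ in a triangle-free graph is induced, so assume that $\Gamma$ has girth at least five. Take a component with a cycle, and repeatedly delete its vertices of degree one. Proposition~\ref{cycles} applies to the remaining graph with $r=1$, and with $r=2$ if the component has two different cycles. This gives both lower bounds.

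It remains to reduce $\Code(\Gamma)$ to $\Mult$ if each component has at most one cycle. Consider the transfer system of Lemma~\ref{normalform}. Its types are empty or singletons. A transfer runs along an edge $C=\{v,w\}$ and maps $-k\,t_C(v)\,v$ to $k\,t_C(w)\,w$, where $t_C(v),t_C(w)>0$. Every other change of type requires $z=0$.

Fix a component. After removing at most one edge, it is a tree. We can therefore choose non-zero integers $\varphi_v$ such that
\[ \varphi_v\,t_C(v)=-\varphi_w\,t_C(w) \]
for all edges $C=\{v,w\}$ that carry a transfer, with at most one exception. In states of type $\{v\}$, store $\varphi_vz(v)$.

Additions, and transfers along the non-exceptional edges, become progression transitions with $b'=b$. Tests between different types become $0\mapsto0$. The transfers along the exceptional edge have $b'/b=\mu$ in one direction and $b'/b=\mu^{-1}$ in the other, for some $\mu\in\Q\setminus\{0\}$. Hence the states whose types lie in this component form a progression machine of slope $|\mu|$, or of slope $1$ if there is no exception.

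By Lemma~\ref{progression}, an oracle for $\Mult$ determines all pairs of these states that are connected by a run from zero to zero. We do this for every component. A run enters and leaves a component only with $z=0$, so what remains is reachability in a finite graph.
\end{proof}

\section{Conclusion}

The main open question is whether $\Mult$ is decidable. If it is not, then by Theorem~\ref{dichotomy} the chordal graphs without a switch are exactly the graphs with a decidable code problem. If it is, then Theorem~\ref{trianglefree} completes the classification of triangle-free graphs, and the orbit problem of Proposition~\ref{orbits} becomes decidable.

In the second case, some graphs with both triangles and long induced cycles would still need attention. A natural example is $C_5^{(1)}$, which provides one multiplier together with one blind counter. By Lemma~\ref{hilbert}, a fixed number of blind counters leads to undecidability, but we do not know the least such number.

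\end{document}
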